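# On the Asymptotic Output Distribution of Random Regular Graph States

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the second moment of the output distribution of a uniformly random $d$-regular graph state on $n$ qubits, measured in a random product basis of the $X$–$Y$ plane. For $3\le d\le n-4$ the normalized second moment tends to $2$ if $d$ is odd and to $3$ if $d$ is even, and for the six remaining degrees it diverges. This settles a conjecture of Ghosh, Hangleiter and Helsen. We also show that for $3\le d\le n-4$ the output probabilities obey the Porter–Thomas law, in its complex form for odd $d$ and its real form for even $d$.

## 1 Introduction

Anticoncentration is a basic ingredient of the arguments that quantum circuits are hard to simulate [5]. For a graph $G$ on $n$ vertices, let $p_{G,\theta}(x)$ be the probability of the outcome $x\in\{0,1\}^n$ when the qubits of the graph state $|G\rangle$ are measured in the $X$–$Y$ plane at angles $\theta=(\theta_1,\dots,\theta_n)$. The normalized second moment is

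$$m_2(G,\theta):=2^n\sum_x p_{G,\theta}(x)^2 .$$

We take the angles independent and uniform, and write $m_2(G):=\mathbb E_\theta[m_2(G,\theta)]$. An ensemble of graphs *anticoncentrates* if $\mathbb E[m_2(G)]$ stays bounded.

For regular graphs the worst case is understood: $d$-regular graph states are hard to simulate precisely when $3\le d\le n-4$ [7]. Ghosh, Hangleiter and Helsen [8] studied the average case. They considered two multigraph models, the pairing model and the union of $d$ random matchings. For $3\le d=o(\sqrt n)$ they showed that $\mathbb E[m_2(G)]$ tends to

$$\kappa_d:=\begin{cases}2,& d\text{ odd},\\ 3,& d\text{ even}.\end{cases}$$

For the uniformly random $d$-regular graph they deduced the bound $(3+o(1))2^{d^2}$, which gives anticoncentration for constant $d$. They conjectured that anticoncentration persists when $d$ grows.

A finer question is whether the numbers $2^np_{G,\theta}(x)$ follow the Porter–Thomas law, as they do for a Haar random state. For constant-depth circuits on the square lattice this was observed numerically in [2], and anticoncentration was proved in [9]. The numerical study [13] found commuting circuits which anticoncentrate without following this law. Convergence to it has recently been proved for brickwork circuits of polynomial depth [10, 15].

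In this paper we answer both questions for the uniformly random $d$-regular graph. Let $W_d$ be an exponential variable of mean one if $d$ is odd, and the square of a standard real Gaussian if $d$ is even. We show that as $n\to\infty$, uniformly in $3\le d\le n-4$,

$$\mathbb E_{G,\theta}\,\big|m_2(G,\theta)-\kappa_d\big|\to0, \tag{1}$$

$$\mathbb E_G\, d_{TV}\big(2^np_{G,\theta}(x),\,W_d\big)\to0, \tag{2}$$

$$\mathbb E_{G,\theta}\,\sup_t\Big|2^{-n}\#\{x:2^np_{G,\theta}(x)\le t\}-\mathrm P(W_d\le t)\Big|\to0. \tag{3}$$

In (2) the outcome $x$ is arbitrary, and the total variation distance refers to the randomness of $\theta$ for a given $G$. Statement (3) describes the histogram of a single typical circuit. Both are new already for $d=3$, where the circuit has constant depth. The limit (1) also holds when every angle is fixed to $\pi/4$. For all other degrees we show that $m_2(G)\to\infty$ in probability. Thus the degrees which anticoncentrate are exactly those which are hard in the worst case.

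The proof writes $m_2(G)$ in terms of a weight distribution, and shows that nonzero weights away from $n/2$ contribute $o(1)$. We never have to evaluate the dominant terms near $n/2$, because an integration by parts in $\theta$ determines their sum. The limit laws then follow by Meckes' form of Stein's method for eigenfunctions of the Laplacian [12].

Section 2 introduces the ensembles and the weight distribution. We bound the weight distribution for fixed degree in Section 3 and for growing degree in Section 4. Section 5 proves (1)–(3) and treats the exceptional degrees. Section 6 is a discussion, and the appendix proves two standard estimates.

## 2 Preliminaries

### 2.1 Regular Ensembles

Let $V=\{1,\dots,n\}$, let $nd$ be even, and let $\mathbb G(n,d)$ be the uniform distribution on simple $d$-regular graphs on $V$. The degree may depend on $n$. A limit which holds along every sequence with $3\le d\le n-4$ holds uniformly in this range.

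We write $A$ for the adjacency matrix and $\mathcal N(v)$ for the neighborhood of $v$. We put $\deg_L(v)=\sum_{u\in L}A_{uv}$ and $e(S,T)=\sum_{u\in S,v\in T}A_{uv}$. The all-one vector is $\mathbf 1$, and $H$ is the entropy with natural logarithms.

In the *pairing model* every vertex has $d$ sockets, and the $nd$ sockets are matched uniformly at random. Edges are counted with multiplicity. Conditioned on being simple, the resulting graph has law $\mathbb G(n,d)$. For fixed $d$ the probability of being simple has a positive limit [3].

### 2.2 Second Moment and Weight Distribution

Let $q(z)=\sum_{uv\in E(G)}z_uz_v$. The graph state is $|G\rangle=2^{-n/2}\sum_{z\in\{0,1\}^n}(-1)^{q(z)}|z\rangle$, and qubit $v$ is measured in the basis $(|0\rangle+(-1)^{x_v}e^{-i\theta_v}|1\rangle)/\sqrt2$. We take $\theta$ uniform on the torus $(\mathbb R/4\pi\mathbb Z)^n$ and define

$$f(\theta):=2^{-n/2}\sum_z(-1)^{q(z)}e^{i\theta\cdot(z-\mathbf 1/2)},\qquad f_x(\theta):=f(\theta+\pi x)\quad(x\in\mathbb Z^n).$$

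Up to sign, $f_x$ depends only on $x$ modulo $2$. With $\Delta$ the Laplacian in $\theta$, we have

$$2^np_{G,\theta}(x)=|f_x(\theta)|^2,\qquad m_2(G)=\mathbb E_\theta|f|^4,\qquad \Delta f_x=-\tfrac n4f_x .$$

For a $d$-regular graph, $q(\mathbf 1-z)=\frac{nd}2-d\sum_vz_v+q(z)$. The substitution $z\mapsto\mathbf 1-z$ therefore gives

$$\bar f=\pm f_\tau,\qquad\text{where }\tau=\mathbf 1\text{ for odd }d\text{ and }\tau=0\text{ for even }d. \tag{4}$$

For even $d$ we multiply $f$ by $i$ if necessary, so that $f$ is real.

For $\sigma\in\{0,1\}^n$, call a set $L\subseteq V$ *$\sigma$-admissible* if $\deg_L(v)\equiv\sigma_v \pmod 2$ for every $v\notin L$. The *weight distribution* $N_\sigma(G,\ell)$ is the number of $\sigma$-admissible sets of size $\ell$. We also write $\Gamma(g,h):=\frac4n\sum_v\partial_vg\,\overline{\partial_vh}$.

**Lemma 2.1** [Weight Expansion] For every graph $G$ and every $\sigma$,

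$$\sum_{\ell=0}^n2^{-\ell}N_\sigma(G,\ell)\le m_2(G), \tag{5}$$

with equality for $\sigma=0$. The function $\Gamma(f_\sigma,f)$ has mean $1$ if $\sigma=0$ and mean $0$ otherwise. Its variance over $\theta$ is

$$V_\sigma(G):=\sum_{\ell=1}^n\Big(1-\frac{2\ell}n\Big)^22^{-\ell}N_\sigma(G,\ell).$$

Moreover, $m_2(G,\frac\pi4\mathbf 1)=m_2(G)$.

*Proof.* Expand $f_\sigma\bar f$ as a sum over pairs $z,z'$, and let $g_L$ collect the pairs which differ exactly on $L$. For such a pair,

$$q(z)+q(z')\equiv q(\mathbf 1_L)+\sum_vz_v\deg_L(v)\pmod 2,$$

so the sum over $z$ factorizes. A vertex $v\notin L$ contributes $2$ if $\deg_L(v)\equiv\sigma_v$, and $0$ otherwise. A vertex $v\in L$ contributes $e^{-i\theta_v}\pm e^{i\theta_v}$. Hence $g_L=0$ unless $L$ is $\sigma$-admissible. In that case $g_L$ is a constant of modulus one times a product, over $v\in L$, of factors $\cos\theta_v$ or $\sin\theta_v$.

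The $g_L$ are orthogonal, $\Delta g_L=-|L|g_L$, and $\mathbb E_\theta|g_L|^2=2^{-|L|}$ for admissible $L$. The left side of (5) is thus $\mathbb E_\theta|f_\sigma f|^2$, and (5) follows from the Cauchy–Schwarz inequality. The product rule gives

$$\Gamma(f_\sigma,f)=f_\sigma\bar f+\tfrac2n\Delta(f_\sigma\bar f)=\sum_L\Big(1-\frac{2|L|}n\Big)g_L,$$

which yields the mean and the variance.

Finally take $\sigma=0$. Since $g_L(\theta+\pi x)=(-1)^{x\cdot\mathbf 1_L}g_L(\theta)$, Parseval's identity in $x$ gives $m_2(G,\theta)=\sum_L|g_L(\theta)|^2$. At $\theta=\frac\pi4\mathbf 1$ each admissible $L$ contributes $2^{-|L|}$. □

For $\eta>0$ define the contribution of the atypical weights,

$$T_\sigma(G,\eta):=\sum_{\ell\ge1,\ |\ell-n/2|\ge\eta n}2^{-\ell}N_\sigma(G,\ell).$$

By (5),

$$V_\sigma(G)\le4\eta^2m_2(G)+T_\sigma(G,\eta). \tag{6}$$

The next two sections show that $\mathbb E[T_\sigma(G,\eta)]\to0$. All bounds there are uniform in $\sigma$.

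## 3 Moment Calculations for Fixed Degree

In this section $d\ge3$ is fixed and we work in the pairing model. We treat the small weights first.

**Lemma 3.1** [Small Weights] If $1\le|L|=\ell\le n/(24d)$, then $L$ is $\sigma$-admissible with probability at most $(24d\ell/n)^{3\ell/2}$.

*Proof.* Let $S=\{v\notin L:\sigma_v=1\}$. We may assume $|S|\le d\ell$, since otherwise $L$ cannot be admissible. Reveal the partners of the unmatched sockets of $L$ one at a time. Call a step *old* if the partner belongs to a vertex of $L\cup S$ or to a vertex hit earlier, and *new* otherwise. There are at most $3d\ell$ such vertices, and at least $nd/2$ sockets are available. So, given the past, a step is old with probability at most $6d\ell/n$.

Suppose that $L$ is admissible, with $b_1$ old steps inside $L$, $b_2$ other old steps and $b_3$ new steps. A vertex hit in a new step must be hit again, so $b_3\le b_2$. Hence $d\ell=2b_1+b_2+b_3\le2(b_1+b_2)$. At least $d\ell/2$ of the at most $d\ell$ steps are therefore old. This has probability at most $2^{d\ell}(6d\ell/n)^{d\ell/2}\le(24d\ell/n)^{3\ell/2}$. □

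For linear weights we expand the parity conditions. The indicator that $L$ is $\sigma$-admissible equals

$$2^{-(n-\ell)}\sum_{R\subseteq V\setminus L}(-1)^{\sigma\cdot\mathbf 1_R+e(L,R)} .$$

The expectation $Q_{\ell,r}:=\mathbb E[(-1)^{e(L,R)}]$ depends only on $\ell=|L|$ and $r=|R|$. Therefore

$$2^{-\ell}\,\mathbb E[N_\sigma(G,\ell)]\le\sum_{r=0}^{n-\ell}2^{-n}\binom n{\ell,\,r,\,n-\ell-r}|Q_{\ell,r}|. \tag{7}$$

Such crossing parities are analyzed in [8] by Krawtchouk polynomials. We instead write $Q_{\ell,r}$ as a coefficient of a power of a polynomial in three variables, as is done for pairs of codewords of regular LDPC codes in [14].

Let $\alpha=(\ell,r,n-\ell-r)/n$. We may fix the matching and color the sockets at random, using color $j$ exactly $nd\alpha_j$ times. An edge then has the generating function $(x_1+x_2+x_3)^2-4x_1x_2$. Changing the sign of $x_3$ turns it into the symmetric polynomial

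$$K(x)=x_1^2+x_2^2+x_3^2-2x_1x_2-2x_1x_3-2x_2x_3 .$$

Hence

$$|Q_{\ell,r}|=\binom{nd}{nd\alpha_1,\,nd\alpha_2,\,nd\alpha_3}^{-1}\Big|\mathrm{Coeff}\big(K(x)^{nd/2},\,x_1^{nd\alpha_1}x_2^{nd\alpha_2}x_3^{nd\alpha_3}\big)\Big| .$$

Let $K^*(\alpha)$ be the maximum of $|K(x)|$ over complex $x$ with $|x_j|=\alpha_j^{2/3}$. It is a continuous function of $\alpha$. By Cauchy's estimate the coefficient has modulus at most $K^*(\alpha)^{nd/2}e^{2ndH(\alpha)/3}$. (If $\alpha_j=0$, we simply set $x_j=0$.) The multinomial coefficient is at least $(nd+1)^{-2}e^{ndH(\alpha)}$. As $|Q_{\ell,r}|\le1$ and $d\ge3$,

$$|Q_{\ell,r}|\le|Q_{\ell,r}|^{3/d}\le(nd+1)^2\big(K^*(\alpha)^{3/2}e^{-H(\alpha)}\big)^n .$$

Using this bound or the bound $|Q_{\ell,r}|\le1$, we see that each term of (7) is at most

$$(nd+1)^2\,\Phi(\alpha)^n,\qquad\Phi(\alpha):=\tfrac12\min\big\{e^{H(\alpha)},\,K^*(\alpha)^{3/2}\big\}. \tag{8}$$

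**Lemma 3.2** [Maximum of the Exponent] We have $\Phi(\alpha)<1$ for every probability vector $\alpha$ which is not a permutation of $(0,\frac12,\frac12)$.

*Proof.* By symmetry let $\alpha_1\le\alpha_2\le\alpha_3$. If $\alpha_1=0$, then $H(\alpha)<\ln2$. So let $\alpha_1>0$. We show that $K^*(\alpha)<2^{2/3}$.

Put $r_j=\alpha_j^{2/3}$, and note that $K=(x_2-x_3)^2-2x_1(x_2+x_3)+x_1^2$. For $0<\lambda\le1$ and $|x_j|=r_j$,

$$\begin{aligned}|K(x)|&\le|x_2-x_3|^2+\lambda|x_2+x_3|^2+(1+\lambda^{-1})r_1^2\\&\le(r_2+r_3)^2+\lambda(r_3-r_2)^2+(1+\lambda^{-1})r_1^2 .\end{aligned} \tag{9}$$

The second line holds because $\mathrm{Re}(x_2\bar x_3)$ enters the first with the coefficient $-2(1-\lambda)\le0$.

If $\alpha_3\le\frac12$, take $\lambda=1$. Then $K^*\le2\sum_j\alpha_j^{4/3}<2\cdot2^{-1/3}$, where the inequality is strict since $0<\alpha_1<\frac12$.

If $\alpha_3>\frac12$, then $\alpha_1<\frac14$, and we take $\lambda=\frac12$. The two-point inequality of Bonami and Beckner [4, 1] states that for real $a,b$ and $1\le p\le2$,

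$$a^2+(p-1)b^2\le\Big(\frac{|a+b|^p+|a-b|^p}2\Big)^{2/p}.$$

With $p=\frac32$, $a=r_2+r_3$ and $b=r_3-r_2$, it bounds the first two terms in the second line of (9) by $2^{2/3}(1-\alpha_1)^{4/3}$. Thus

$$2^{-2/3}K^*\le(1-\alpha_1)^{4/3}+3\cdot2^{-2/3}\alpha_1^{4/3}.$$

The right side is convex in $\alpha_1$ and equals $1$ at $\alpha_1=0$. At $\alpha_1=\frac14$ it equals $(3/4)^{4/3}+3\cdot2^{-10/3}<0.69+0.30$. Hence it is less than $1$ on $(0,\frac14]$. □

**Lemma 3.3** [Fixed Degree] For fixed $d\ge3$ and $\eta>0$, we have $\max_\sigma\mathbb E[T_\sigma(G,\eta)]\to0$ in $\mathbb G(n,d)$.

*Proof.* It suffices to prove this in the pairing model. Let $c=e(24d)^{3/2}$ and $\beta=(2c)^{-2}$. By Lemma 3.1, a weight $\ell\le\beta n$ contributes at most $(c\sqrt{\ell/n})^\ell$. This is at most $2^{-\ell}$ and tends to zero for each fixed $\ell$, so the sum over these weights is $o(1)$.

By Lemma 3.2, the continuous function $\Phi$ has a maximum less than $1$ on the compact set where $\alpha_1\ge\beta$ and $|\alpha_1-\frac12|\ge\eta$. By (7) and (8), the remaining weights contribute an exponentially small amount. □

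## 4 Moment Calculations for Growing Degree

Now let $d\to\infty$ with $d\le n/2$. Conditioning the pairing model on simplicity is too costly here, so we work directly in $\mathbb G(n,d)$ and use the switching method [11]. Put $\rho=d/n$, $\delta=d^{-1/4}$ and

$$\mathrm{disc}(G):=\max_{S,T\subseteq V}\big|e(S,T)-\rho|S||T|\big| .$$

Throughout, $d$ is assumed sufficiently large. We need two estimates of a standard kind, which are proved in the appendix.

**Lemma 4.1** [Distribution of Edges]

1. $\mathrm P(\mathrm{disc}(G)>\delta nd)\le2^{-n}$.
2. If $d\le n/10$ and $F$ is a set of at most $nd/10$ pairs of vertices, then $\mathrm P(F\subseteq E(G))\le(2d/n)^{|F|}$.

Fix $\sigma$ and a set $L$ of size $\ell$. Let $M=V\setminus L$ and $k=n-\ell$. The set of violated conditions is

$$J=J(G)=\{v\in M:\deg_L(v)\not\equiv\sigma_v\}.$$

A *switch* in $G$ is a tuple $(a,u,v,b)$ of distinct vertices, with $a\in L$ and $u,v,b\in M$, such that $au,vb$ are edges and $av,ub$ are not. Applying it replaces $au,vb$ by $av,ub$. This preserves all degrees. Within $M$ it changes the parity of $\deg_L$ at $u$ and $v$ only. It is undone by the switch $(a,v,u,b)$. For $S\subseteq M$, let $X_G(S)$ be the number of switches with $u,v\in S$.

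Let $\mathcal C_0$ be a nonempty family of $d$-regular graphs with $J=\emptyset$ and $\mathrm{disc}(G)\le\delta nd$. Let $\mathcal C_j$ consist of the graphs obtained from $\mathcal C_{j-1}$ by one switch with $u,v\notin J$. Every graph in $\mathcal C_j$ has $|J|=2j$. A switch changes each $e(S,T)$ by at most $4$, so all these graphs satisfy

$$\mathrm{disc}(G)\le\delta nd+4n\le2\delta nd. \tag{10}$$

Counting the switches between consecutive families from both sides gives

$$|\mathcal C_{j-1}|\min_{G\in\mathcal C_{j-1}}X_G(M\setminus J)\le|\mathcal C_j|\max_{G\in\mathcal C_j}X_G(J). \tag{11}$$

We will combine this with $\mathrm P(G\in\mathcal C_0)\le|\mathcal C_0|/|\mathcal C_j|$.

**Lemma 4.2** [Number of Switches] If a $d$-regular graph satisfies (10), then for all $S\subseteq M$,

$$X_G(S)=\rho^2(1-\rho)^2\,\ell k\,|S|^2+O\big(\sqrt\delta\,n^2d^2\big),$$

with an absolute implied constant.

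*Proof.* Up to at most $nd^2$ tuples with $u=b$, the number $X_G(S)$ equals

$$\sum_{a\in L,\ u,v\in S,\ b\in M}A_{au}A_{vb}(1-A_{av})(1-A_{ub}).$$

Suppose $\rho\ge\sqrt\delta$. Replace the four entries of $A$ by $\rho$, one at a time. When the two vertices not involved in an entry are fixed, the error has the form $\pm\sum_{x,y}(A_{xy}-\rho)\varphi(x)\psi(y)$ with $0\le\varphi,\psi\le1$. By bilinearity its modulus is at most $\mathrm{disc}(G)$. The total error is at most $8\delta n^3d\le8\sqrt\delta\,n^2d^2$.

Suppose $\rho<\sqrt\delta$. There are $nd^3$ walks of length three, so dropping the last two factors changes the sum by at most $2nd^3=2\rho n^2d^2$. What remains is

$$e(L,S)\,e(S,M)=\rho^2\ell k|S|^2+O(\delta n^2d^2).$$

Inserting the factor $(1-\rho)^2$ costs $O(\rho n^2d^2)$. □

**Lemma 4.3** [Growing Degree] If $d\to\infty$ and $d\le n/2$, then $\max_\sigma\mathbb E[T_\sigma(G,\eta)]\to0$ for every $\eta>0$.

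*Proof.* Always $T_\sigma\le(3/2)^n$. By Lemma 4.1, the graphs with $\mathrm{disc}(G)>\delta nd$ therefore contribute $o(1)$. Let $P_L$ be the probability that $L$ is $\sigma$-admissible and $\mathrm{disc}(G)\le\delta nd$. It remains to sum $2^{-\ell}P_L$ over the sets of atypical weight. Put $C=(80e)^7$ and $\beta=1/(2eC)$.

*Large weights, $\ell\ge(1-\beta)n$.* The bound $P_L\le1$ gives a total of at most $e^{nH(\beta,1-\beta)}2^{-(1-\beta)n}=o(1)$.

*Linear weights, $\beta n<\ell<(1-\beta)n$.* Let $\mathcal C_0$ consist of all graphs counted by $P_L$. We may assume that it is nonempty. We have $B:=\rho^2(1-\rho)^2\ell k\ge\beta^2d^2/4$. By Lemma 4.2 there is an integer $s=o(n)$, independent of $L$ and $\sigma$, such that $\big|X_G(S)/B-|S|^2\big|\le s^2$. For $1\le j\le r:=\lfloor k/4\rfloor$, (11) gives

$$\frac{|\mathcal C_j|}{|\mathcal C_{j-1}|}\ge\frac{(k-2j+2)^2-s^2}{(2j)^2+s^2}\ge(1-o(1))\frac{(k-2j+2)(k-2j+1)}{(2j+s)(2j+s+1)},$$

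uniformly in $j$. Multiplying these inequalities,

$$\frac{|\mathcal C_r|}{|\mathcal C_0|}\ge e^{-o(n)}\binom k{2r}\binom{2r+s+1}{s+1}^{-1}=2^ke^{-o(n)}.$$

Hence $2^{-\ell}P_L\le2^{-n}e^{o(n)}$. At most $2^{n+1}e^{-2\eta^2n}$ sets have $|\ell-n/2|\ge\eta n$, so these weights contribute $o(1)$.

*Small weights, $1\le\ell\le\beta n$.* Call $L$ *spread* in $G$ if $e(L,S)\le\ell d/4$ for all $S$ with $|S|\le5\ell$. This always holds if $d\ge20\ell$. Otherwise $d\le n/10$. If $L$ is not spread, then for some $S$ of size $5\ell$ at least $t:=\lceil\ell d/8\rceil\ge7\ell$ of the at most $5\ell^2$ pairs between $L$ and $S$ are edges. By Lemma 4.1 this has probability at most

$$\binom n{5\ell}\binom{5\ell^2}t\Big(\frac{2d}n\Big)^t\le\Big(\frac n\ell\Big)^{5\ell}\Big(\frac{80e\ell}n\Big)^t\le\Big(\frac{C\ell^2}{n^2}\Big)^\ell. \tag{12}$$

Now let $\mathcal C_0$ consist of the graphs counted by $P_L$ in which $L$ is spread, and again assume that it is nonempty. Take $1\le j\le2\ell$ and $G\in\mathcal C_{j-1}$. Then $|L\cup J|\le5\ell$. Each switch adds one edge at $L$, so

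$$e(L,L\cup J)\le\ell d/4+2\ell\le\ell d/2 .$$

There are thus at least $\ell d/2$ edges $au$ with $a\in L$ and $u\in M\setminus J$. Each of them is completed to a switch by any edge $vb$ with

$$v\in V\setminus(L\cup J\cup\mathcal N(a)),\qquad b\in V\setminus(L\cup\mathcal N(u)\cup\{u\}).$$

Both sets have at least $n/3$ elements. By (10), there are at least $nd/9-2\delta nd\ge nd/10$ such pairs $(v,b)$. Hence $X_G(M\setminus J)\ge\ell nd^2/20$.

For $G\in\mathcal C_j$, choosing $a,u,v,b$ in turn gives $X_G(J)\le\ell\cdot d\cdot2j\cdot d$. By (11), $|\mathcal C_j|/|\mathcal C_{j-1}|\ge n/(80\ell)$, and so $\mathrm P(G\in\mathcal C_0)\le(80\ell/n)^{2\ell}$. Together with (12) this yields $P_L\le2(C\ell^2/n^2)^\ell$.

The weight $\ell$ therefore contributes at most $2(eC\ell/n)^\ell$. This is at most $2^{1-\ell}$ and tends to zero for each fixed $\ell$, so the sum is $o(1)$. □

The two ranges of the degree combine as follows.

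**Theorem 4.4** [Concentration of the Weights] For $3\le d\le n-4$ and every $\eta>0$, we have $\max_\sigma\mathbb E[T_\sigma(G,\eta)]\to0$.

*Proof.* A set $L$ is $\sigma$-admissible in $G$ if and only if it is $(\sigma+|L|\mathbf 1)$-admissible in the complement $\bar G$, with addition modulo $2$. Hence $T_\sigma(G,\eta)\le T_\sigma(\bar G,\eta)+T_{\sigma+\mathbf 1}(\bar G,\eta)$. As $\bar G$ has law $\mathbb G(n,n-1-d)$, we may assume $3\le d\le n/2$. Every subsequence has a further subsequence along which $d$ is constant or tends to infinity. Lemma 3.3 or Lemma 4.3 applies to it. □

## 5 Moment Calculations for the Output Distribution

Write $W=|f|^2$, $\Gamma=\Gamma(f,f)$ and $\Lambda=\Gamma(f,\bar f)$. Then $\mathbb E_\theta W=1$, $\mathbb E_\theta W^2=m_2(G)$ and $\mathbb E_\theta(\Gamma-1)^2=V_0$. For even $d$, the function $f$ is real and $\bar f^2\Lambda=W\Gamma$. For odd $d$, (4) and Lemma 2.1 give $\mathbb E_\theta|\Lambda|^2=V_{\mathbf 1}$. Differentiating $W=f\bar f$, we find

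$$\Delta W=\tfrac n2(\Gamma-W),\qquad|\nabla W|^2=\tfrac n2\big(W\Gamma+\mathrm{Re}\,\bar f^2\Lambda\big).$$

Integration by parts on the torus gives, for every smooth function $u$ on $[0,\infty)$,

$$\mathbb E_\theta\big[u(W)(W-\Gamma)\big]=\mathbb E_\theta\big[u'(W)\big(W\Gamma+\mathrm{Re}\,\bar f^2\Lambda\big)\big]. \tag{13}$$

**Theorem 5.1** [Anticoncentration] For $3\le d\le n-4$ we have $\mathbb E|m_2(G)-\kappa_d|\to0$ and $\max_\sigma\mathbb E[V_\sigma(G)]\to0$.

*Proof.* Write $m=m_2(G)$ and $T=T_0(G,\eta)+T_{\mathbf 1}(G,\eta)$, where $0<\eta<1/7$. With $u(w)=w$, (13) reads

$$m=2\,\mathbb E_\theta[W\Gamma]+\mathbb E_\theta[\mathrm{Re}\,\bar f^2\Lambda].$$

By the Cauchy–Schwarz inequality, $|m-2|\le2\sqrt{mV_0}+\sqrt{mV_{\mathbf 1}}$ for odd $d$, and $|m-3|\le3\sqrt{mV_0}$ for even $d$. In both cases (6) gives

$$|m-\kappa_d|\le6\eta m+3\sqrt{mT}\le7\eta m+\frac{9T}{4\eta}.$$

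Since $m\le3+|m-\kappa_d|$, Theorem 4.4 yields $(1-7\eta)\,\mathbb E|m-\kappa_d|\le21\eta+o(1)$. Letting $\eta\to0$ proves the first claim. In particular $\mathbb E[m]$ is bounded, and the second claim follows from (6) and Theorem 4.4. □

By Lemma 2.1, this proves (1) for the fixed angles $\frac\pi4\mathbf 1$. We turn to the limit laws, and assume without loss of generality that the parity of $d$ is constant along the sequence.

**Lemma 5.2** [Joint Normality] Let $3\le d\le n-4$ and fix $k$. Let $x_1,\dots,x_k\in\{0,1\}^n$ depend on $n$ and satisfy $x_i+x_j\not\equiv0,\tau\pmod 2$ for $i\ne j$. For random $(G,\theta)$, the variables $f_{x_1},\dots,f_{x_k}$ converge in law to independent standard Gaussians, complex for odd $d$ and real for even $d$.

*Proof.* Let $F=\mathrm{Re}\sum_ja_jf_{x_j}$ with fixed coefficients, taken real if $d$ is even. Functions $f_x$ whose indices differ modulo $2$ are orthonormal. By (4), $s^2:=\mathbb E_\theta F^2$ therefore equals $\frac12\sum_j|a_j|^2$ for odd $d$ and $\sum_ja_j^2$ for even $d$. This is the variance in the claimed limit.

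As $\Delta F=-\frac n4F$, the function $\Gamma(F,F)$ has mean $s^2$. By (4) it is a linear combination, with bounded coefficients, of at most $4k^2$ translates of functions $\Gamma(f_\sigma,f)$. Theorem 5.1 gives $\mathbb E|\Gamma(F,F)-s^2|\to0$. For $\phi(t)=\mathbb E[e^{itF}]$, integration by parts gives

$$\phi'(t)=-t\,\mathbb E\big[\Gamma(F,F)e^{itF}\big]=-s^2t\,\phi(t)+t\cdot o(1),$$

with $o(1)$ uniform in $t$. Hence $\phi(t)\to e^{-s^2t^2/2}$, and the Cramér–Wold theorem finishes the proof. □

**Theorem 5.3** [Porter–Thomas Law] Statements (1), (2) and (3) hold uniformly in $3\le d\le n-4$.

*Proof.* For a given $G$, the variable $2^np_{G,\theta}(x)$ has the law of $W$. Meckes [12, Theorem 1] proved the following. Let $g$ be a real function on a compact Riemannian manifold without boundary, with $\Delta g=-\lambda g$, $\lambda>0$ and $\mathbb E g^2=1$ under the normalized volume. Then the total variation distance from $g$ to a standard Gaussian is at most $\frac2\lambda\mathbb E\big||\nabla g|^2-\mathbb E|\nabla g|^2\big|$. For even $d$ we take $g=f$ and obtain $d_{TV}(W,W_d)\le2\sqrt{V_0}$.

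For odd $d$, let $h$ be smooth with values in $[0,1]$. Put $h_0=h-\mathbb E[h(W_d)]$ and

$$u(w)=\frac{e^w}w\int_0^wh_0(t)e^{-t}dt=-\frac{e^w}w\int_w^\infty h_0(t)e^{-t}dt .$$

This function is smooth on $[0,\infty)$ and solves $wu'+(1-w)u=h_0$. We have $|u|\le\min\{e^w-1,1\}/w\le2$, and consequently $|wu'|\le3$. By (13),

$$\mathbb E_\theta[h_0(W)]=\mathbb E_\theta\big[(Wu'(W)+u(W))(1-\Gamma)-u'(W)\,\mathrm{Re}\,\bar f^2\Lambda\big].$$

Hence $d_{TV}(W,W_d)\le5\sqrt{V_0}+3\sqrt{V_{\mathbf 1}}$. For both parities, (2) now follows from Theorem 5.1.

Next let $D(t)=2^{-n}\#\{x:|f_x|^2\le t\}$. Lemma 5.2 holds for arbitrary sequences of words, and so it holds uniformly in the words. For $k=2$ it covers all but a fraction $2^{1-n}$ of the pairs. Thus the first two moments of $D(t)$ tend to $\mathrm P(W_d\le t)$ and its square, and $D(t)$ converges in probability. The limit is a continuous distribution function and $D$ is monotone, so the convergence is uniform in $t$. This is (3).

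Finally, for every constant $c$, (3) implies

$$m_2(G,\theta)\ge2^{-n}\sum_x\min\{|f_x|^4,c\}\to\mathbb E\min\{W_d^2,c\}$$

in probability. Since $\mathbb E W_d^2=\kappa_d$, the positive part of $\kappa_d-m_2(G,\theta)$ has mean $o(1)$. By Theorem 5.1, $\mathbb E[m_2(G,\theta)]\to\kappa_d$. Together these give (1). □

The same argument describes the state left on a few unmeasured qubits, which is the *projected ensemble* of [6].

**Corollary 5.4** [Projected Ensemble] Let $d$ be odd with $3\le d\le n-4$, and fix $k$. Measure all qubits except the first $k$. Given $(G,\theta)$, let $\mu_{G,\theta}$ be the law of the resulting pure state on $k$ qubits. Then the Wasserstein distance, with respect to trace distance, between $\mu_{G,\theta}$ and the Haar measure tends to zero in probability.

*Proof.* For $x\in\{0,1\}^{n-k}$ let $Y_x=(f_{(y,x)})_{y\in\{0,1\}^k}$. The outcome $x$ has probability $2^{-n}\|Y_x\|^2$. The resulting state is $Y_x/\|Y_x\|$, up to a global phase and a unitary which does not depend on $x$. This unitary does not affect the distance to the Haar measure.

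By Lemma 5.2, $Y_x$ and $Y_{x'}$ are asymptotically independent copies of a standard complex Gaussian vector $Z$ whenever $x'\not\equiv x,x+\mathbf 1$. Hence the empirical law of the $Y_x$ converges weakly in probability to that of $Z$. Also $\mathbb E\|Y_x\|^4\le4^k\,\mathbb E[m_2(G)]$ is bounded. So for every continuous function $h$ on pure states,

$$\int h\,d\mu_{G,\theta}\to2^{-k}\,\mathbb E\big[\|Z\|^2h(Z/\|Z\|)\big]$$

in probability, once the unitary is removed. The norm and direction of $Z$ are independent, so the limit is the Haar average of $h$. The space of pure states is compact, and the claim follows. □

It remains to show that the range of degrees cannot be enlarged.

**Theorem 5.5** [Exceptional Degrees] If $d\in\{0,1,2,n-3,n-2,n-1\}$, then $m_2(G)\to\infty$ in probability.

*Proof.* By Lemma 2.1, $m_2(G)\ge m^{\rm ev}(G):=\sum_{\ell\text{ even}}2^{-\ell}N_0(G,\ell)$. Complementation does not change $m^{\rm ev}$, so we may assume $d\le2$. Moreover, $m^{\rm ev}(G)$ is at least the product of its values on the components. For $d=0$ we have $m^{\rm ev}\ge\frac12(3/2)^n$, and for $d=1$ we have $m^{\rm ev}\ge(5/4)^{n/2}$.

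For a cycle $C_k$ with $k\ge3$ and for $s=\pm1$, the parity expansion preceding (7) gives

$$\sum_\ell(s/2)^\ell N_0(C_k,\ell)=2^{-k}\,\mathrm{tr}\begin{pmatrix}s&-s&s\\-1&1&1\\1&1&1\end{pmatrix}^{k}.$$

The eigenvalues are $2,2,-1$ for $s=1$, and $2,(-1\pm i\sqrt7)/2$ for $s=-1$. Averaging over $s$,

$$m^{\rm ev}(C_k)\ge\tfrac12\big(3-2^{-k}-2^{1-k/2}\big)>1.08 .$$

In $\mathbb G(n,2)$, the numbers of cycles of any fixed lengths $j\ge3$ are asymptotically independent Poisson variables with means $1/(2j)$ [3]. The number of cycles therefore tends to infinity in probability, and so does $m^{\rm ev}(G)$. □

## 6 Discussion

Table 1 collects the results. The parity of $d$ enters only through the symmetry (4), which makes the amplitudes real when $d$ is even.

| degree | limit of $m_2(G)$ | limit law of $2^np_{G,\theta}(x)$ |
|---|---|---|
| $3\le d\le n-4$, odd | $2$ | density $e^{-w}$ |
| $3\le d\le n-4$, even | $3$ | density $e^{-w/2}/\sqrt{2\pi w}$ |
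| $d\le2$ or $d\ge n-3$ | $\infty$ | not considered |

***Table 1:*** *Output statistics of uniformly random $d$-regular graph states.*

By (3), for a typical circuit of odd degree a fraction $1/e+o(1)$ of all outcomes have probability above $2^{-n}$. This is the kind of input required by the hardness argument of [5]. The other input of that argument, the average-case hardness of approximating the output probabilities, remains a conjecture.

Our proof does not give a rate of convergence. Also, the limit laws use the continuous distribution of the angles, and for the fixed angles $\pi/4$ we have determined only the second moment. It would be interesting to know whether (3) holds there as well.

## 7 Appendix

We prove Lemma 4.1.

*Part 1.* We first recall why, among all degree sequences with sum $nd$, the constant one has the most realizations. Suppose $d_u\ge d_v+2$. Fix the edges avoiding $u$ and $v$, the status of $uv$, the common neighbors of $u$ and $v$, and the set $D$ of other vertices adjacent to exactly one of them. There are $\binom{|D|}i$ completions, where $2i-|D|=d_u-d_v\ge2$. With degrees $d_u-1$ and $d_v+1$ there are $\binom{|D|}{i-1}\ge\binom{|D|}i$ completions. Repeating this step leads to the constant sequence.

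Consider the binomial random graph with edge probability $d/(n-1)$. Its most likely number of edges is $nd/2$, which has probability at least $n^{-2}$. There are at most $\binom{nd+n}n\le(e(d+1))^n$ sequences with sum $nd$. So the graph is $d$-regular with probability at least $n^{-2}(e(d+1))^{-n}$, and on this event its law is $\mathbb G(n,d)$.

In the binomial graph, $e(S,T)$ is a sum of independent variables with values in $[0,2]$. Its variance is at most $2nd$, and its mean is within $2d\le\delta nd/2$ of $\rho|S||T|$. By Bernstein's inequality, it deviates from its mean by $\delta nd/2$ or more with probability at most $2e^{-\delta^2nd/20}$. A union bound over $S$ and $T$ gives, in $\mathbb G(n,d)$,

$$\mathrm P(\mathrm{disc}(G)>\delta nd)\le2n^2\big(4e(d+1)\big)^ne^{-n\sqrt d/20}.$$

This is at most $2^{-n}$ for large $d$.

*Part 2.* It suffices to show that $\mathrm P(uv\in E\mid F\subseteq E)\le2d/n$ whenever $|F|\le nd/10$, $uv\notin F$ and the condition has positive probability. In a graph containing $F$ and $uv$, choose an ordered edge $(x,y)$ outside $F$ with $x\notin\mathcal N(u)\cup\{u\}$ and $y\notin\mathcal N(v)\cup\{v\}$. There are at least $nd-2|F|-2d(d+1)\ge nd/2$ choices. Replacing $uv,xy$ by $ux,vy$ gives a simple $d$-regular graph which contains $F$. Each such graph arises at most $d^2$ times, since $x$ and $y$ are neighbors of $u$ and $v$ in it. The conditional probability is therefore at most $d^2/(nd/2)=2d/n$. □

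## References

[1] W. Beckner, "Inequalities in Fourier analysis," *Ann. of Math.* 102 (1975), 159–182.

[2] J. Bermejo-Vega, D. Hangleiter, M. Schwarz, R. Raussendorf and J. Eisert, "Architectures for quantum simulation showing a quantum speedup," *Phys. Rev. X* 8 (2018), 021010.

[3] B. Bollobás, "A probabilistic proof of an asymptotic formula for the number of labelled regular graphs," *European J. Combin.* 1 (1980), 311–316.

[4] A. Bonami, "Étude des coefficients de Fourier des fonctions de $L^p(G)$," *Ann. Inst. Fourier* 20 (1970), 335–402.

[5] M. J. Bremner, A. Montanaro and D. J. Shepherd, "Average-case complexity versus approximate simulation of commuting quantum computations," *Phys. Rev. Lett.* 117 (2016), 080501.

[6] J. S. Cotler et al., "Emergent quantum state designs from individual many-body wave functions," *PRX Quantum* 4 (2023), 010311.

[7] S. Ghosh, A. Deshpande, D. Hangleiter, A. V. Gorshkov and B. Fefferman, "Complexity phase transitions generated by entanglement," *Phys. Rev. Lett.* 131 (2023), 030601.

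[8] S. Ghosh, D. Hangleiter and J. Helsen, "Random regular graph states are complex at almost any depth," arXiv:2412.07058.

[9] J. Haferkamp, D. Hangleiter, A. Bouland, B. Fefferman, J. Eisert and J. Bermejo-Vega, "Closing gaps of a quantum advantage with short-time Hamiltonian dynamics," *Phys. Rev. Lett.* 125 (2020), 250501.

[10] S.-H. Hung, "Random quantum circuits beyond moment matching," arXiv:2610.02135.

[11] B. D. McKay, "Subgraphs of random graphs with specified degrees," *Congr. Numer.* 33 (1981), 213–223.

[12] E. Meckes, "On the approximate normality of eigenfunctions of the Laplacian," *Trans. Amer. Math. Soc.* 361 (2009), 5377–5399; arXiv:0705.1342.

[13] C.-Y. Park and M. J. Kastoryano, "Complexity phase transitions in instantaneous quantum polynomial-time circuits," arXiv:2204.08898.

[14] V. Rathi, "On the asymptotic weight and stopping set distribution of regular LDPC ensembles," *IEEE Trans. Inform. Theory* 52 (2006), 4212–4218.

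[15] A. Sen and N. Hunter-Jones, "Local random quantum circuits converge to the Porter-Thomas distribution in polynomial depth," arXiv:2610.02125.
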